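\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{note}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\up}{\upsilon}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[Double flag varieties of complexity $2$]{Double flag varieties of
complexity $2$ and tensor products of Cartan powers of the adjoint
representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\lambda$ be a dominant root of a simple group, and suppose that the
associated double flag variety has complexity greater than $1$. We decompose
$V_{a\lambda}\otimes V_{b\lambda}$ for all $a,b$. One formula, coming from a
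hidden action of $GL_3$, serves all types, including $G_2$, $F_4$ and $E_8$.
In types $F$ and $E$ the algebra of highest weight vectors has nine
generators and one quadratic relation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simply connected simple complex group, $B=TU$ is a Borel
subgroup, and $V_\nu$ is the irreducible module of highest weight $\nu$. A
tensor product of two irreducible modules is the space of sections of a line
bundle on a double flag variety $G/P\times G/Q$. The difficulty of decomposing
it is measured by the complexity of this variety, that is, by the transcendence
degree of its field of $B$-invariant rational functions.

Complexity $0$ was treated by Littelmann \cite{Lit} and Stembridge \cite{St}.
Panyushev \cite{Pan} computed the complexity for all pairs of maximal parabolic
subgroups, and Ponomareva \cite{Pon} listed all pairs of complexity at most
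$1$. In that range the multiplicities can be found by the methods of Brion and
Timashev (see \cite{Tim}), and the algebras of highest weight vectors are known
\cite{Pon2,Pon3}. These results give nothing for $G_2$, $F_4$ and $E_8$, where
the complexity is always at least $2$. For $E_8$, a dimension count shows that
only the square of the adjoint variety can have complexity $2$.

Here we solve the decomposition problem for this variety and for its analogues
in the other types. Let $\lambda$ be a dominant root: the highest root or the
highest short root. In type $A$, for the short root in type $B$, and for the
long root in type $C$, the complexity is at most $1$ by \cite{Pon}. All the
other pairs $(G,\lambda)$ appear in Tables \ref{cl} and \ref{ex}, and from now
on we consider only these. Roots and weights are numbered as in Bourbaki.

In each case $\lambda$ is the fundamental weight attached to a simple root
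$\alpha$. We put $\psi=2\lambda-\alpha$. For the classical groups
\[
\lambda=\e_1+\e_2,\qquad \psi=2\e_1+\e_2+\e_3,
\]
and we put $\up'=2\e_1$, $\chi=2(\e_1+\e_2+\e_3)$.

\begin{table}[!h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$G$ & $\up$ & weights $\gamma\in\Gamma$\\ \hline\hline
$Spin_n$, $n\geqslant9$ & $\e_1+\e_2+\e_3+\e_4$
  & $k\up+k'\up'+l\chi$,\ \ $k'l=0$\\
$Spin_8$ & $\e_1+\e_2+\e_3\pm\e_4$
  & $k\up+k'\up'+l\chi$,\ \ $k'l=0$, either sign\\
$Spin_7$ & $\e_1+\e_2+\e_3$
  & $k\up+k'\up'+l\chi$,\ \ $k'l=0$, $k\leqslant1$\\ \hline
$Sp_n$, $n\geqslant8$ & $\e_1+\e_2+\e_3+\e_4$
  & $k\up+k'\up'+l\chi$,\ \ $k'l=0$\\
$Sp_6$ & & $k'\up'+l\chi$,\ \ $k'l=0$\\ \hline
\end{tabular}
\caption{the set $\Gamma$ for classical groups}
\label{cl}
\end{center}
\end{table}

\begin{table}[!h]
\begin{center}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$G$ & $\lambda$ & $\psi$ & $\up$ & $\chi$ & weights $\gamma\in\Gamma$\\
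\hline\hline
$G_2$ & $\om_1$ & $\om_2$ & & & $0$\\
$G_2$ & $\om_2$ & $3\om_1$ & $2\om_1$ & & $k\up$,\ \ $k\leqslant2$\\ \hline
$F_4$ & $\om_4$ & $\om_3$ & $\om_1$ & $\om_2$ & $k\up+l\chi$\\
$F_4$ & $\om_1$ & $\om_2$ & $2\om_4$ & $2\om_3$ & $k\up+l\chi$\\ \hline
$E_6$ & $\om_2$ & $\om_4$ & $\om_1+\om_6$ & $\om_3+\om_5$ & $k\up+l\chi$\\
$E_7$ & $\om_1$ & $\om_3$ & $\om_6$ & $\om_4$ & $k\up+l\chi$\\
$E_8$ & $\om_8$ & $\om_7$ & $\om_1$ & $\om_6$ & $k\up+l\chi$\\ \hline
\end{tabular}
\caption{the set $\Gamma$ for exceptional groups}
\label{ex}
\end{center}
\end{table}

\begin{definition}
Let $\Gamma$ be the set of weights in the last column of the relevant table,
where $k,k',l$ are nonnegative integers. For $\gamma\in\Gamma$ put
$d(\gamma)=k+k'+2l$, with absent coefficients equal to $0$.
\end{definition}

The listed weights are pairwise incongruent modulo $\ZZ\lambda+\ZZ\psi$. In
Table \ref{ex} this is evident. In Table \ref{cl} it follows from
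$\up'=2\psi-\chi$, together with $\chi=2\up$ for $Spin_7$ and the fact that
$\chi$ is the sum of the two weights $\up$ for $Spin_8$. Hence a weight has at
most one expression of the form $i\lambda+j\psi+\gamma$ with $i,j\in\ZZ$ and
$\gamma\in\Gamma$.

\begin{theorem}\label{mult}
Every highest weight of $V_{a\lambda}\otimes V_{b\lambda}$ has the form
$\nu=i\lambda+j\psi+\gamma$ with integers $i,j\geqslant0$ and
$\gamma\in\Gamma$. The multiplicity of $V_\nu$ is the number of pairs of
integers $(k_1,k_2)$ such that
\begin{equation}\label{polygon}
\begin{gathered}
i+j\geqslant k_1\geqslant j\geqslant k_2\geqslant0,\qquad
k_1+k_2\equiv a+b\pmod 2,\\
k_1-k_2\geqslant|a-b|,\qquad
k_1+k_2\geqslant 2\bigl(i+2j+d(\gamma)\bigr)-a-b .
\end{gathered}
\end{equation}
\end{theorem}

We deduce this from a description of the highest weight vectors themselves.
The module $V=V_\lambda$ carries a nondegenerate invariant symmetric form
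$(\,,)$ and a nonzero equivariant product $*\colon V\times V\to V$. The product
is the Lie bracket if $\lambda$ is long, the cross product for $(G_2,\om_1)$,
and the traceless part of the Jordan product for $Sp_n$ and $(F_4,\om_4)$. It
is symmetric or skew-symmetric.

Let $O\subset V$ be the closure of the orbit of a highest weight vector. Then
\[
\CC[O\times O]=\bigoplus_{a,b\geqslant0}V_{a\lambda}\otimes V_{b\lambda},
\]
and we put $A=\CC[O\times O]^U$. An element of $A$ has \emph{degree}
$(a,b;\nu)$ if it lies in the summand with index $(a,b)$ and has weight $\nu$.

Choose nonzero $v_1,v_2\in V$ of weights $\lambda$, $\lambda-\alpha$, and write
$x_r=(v_r,x)$ for $x\in V$. For $(x,y)\in O\times O$ put $z=x*y$, $q=(x,y)$,
and let $\Delta_{xy},\Delta_{xz},\Delta_{yz}$ be the $2\times2$ minors of
\[
\begin{pmatrix}x_1&y_1&z_1\\x_2&y_2&z_2\end{pmatrix}.
\]
We obtain seven elements of $A$, with the following degrees:
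\[
\begin{array}{c|c|c|c|c|c|c}
q&x_1&y_1&z_1&\Delta_{xy}&\Delta_{xz}&\Delta_{yz}\\ \hline
(1,1;0)&(1,0;\lambda)&(0,1;\lambda)&(1,1;\lambda)
&(1,1;\psi)&(2,1;\psi)&(1,2;\psi)
\end{array}
\]
They satisfy the Pl\"ucker relation
\begin{equation}\label{plucker}
x_1\Delta_{yz}-y_1\Delta_{xz}+z_1\Delta_{xy}=0 .
\end{equation}

\begin{theorem}\label{alg}
Relation \eqref{plucker} is a defining relation for the subalgebra
$R\subseteq A$ generated by these seven elements. The algebra $A$ is a free
$R$-module with a basis $\{f_\gamma\}_{\gamma\in\Gamma}$, where $f_\gamma$ has
degree $(d(\gamma),d(\gamma);\gamma)$.

For $F_4$, $E_6$, $E_7$ and $E_8$ we have $A=R[f_\up,f_\chi]$, a polynomial
ring in two variables over $R$.
\end{theorem}

\begin{note}
The ring $R$ has dimension $6$ and its grading has rank $4$. So all these double
flag varieties have complexity exactly $2$.
\end{note}

The theorems settle, for this family, two conjectures that are open for the
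exceptional groups in general. The first is the conjecture of Chari, Fourier
and Sagaki \cite{CFS} on embeddings of tensor products. The second is the
saturation conjecture of Kapovich and Millson \cite{KM}, which has been proved
in type $A$ \cite{KT} and in type $D$ \cite{OAI}. We do not prove either
conjecture for arbitrary weights, and we do not treat the other double flag
varieties of complexity $2$.

The passage from a double cone to a linear representation of a Levi subgroup
goes back to \cite{Lit,Pan}. For the exceptional adjoint varieties the
covariants of that representation were found by Brion \cite{Bri}. This
determines a localization of $A$. The additional step made here is to recover
$A$ itself, which the dominance of highest weights makes possible.

Section \ref{dec} derives Theorem \ref{mult} and its consequences from Theorem
\ref{alg}. Section \ref{gen} reduces Theorem \ref{alg} to a character identity
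for a Levi subgroup. That identity is checked for the classical groups in
Section \ref{clas} and for the exceptional groups in Section \ref{exc}.

\section{Decomposition of tensor products}\label{dec}

In this section we assume Theorem \ref{alg}.

\subsection{Multiplicities}

\begin{proof}[Proof of Theorem \ref{mult}]
Consider the entries of the first row of a generic $2\times3$ matrix and its
$2\times2$ minors. They generate the Cox ring of the flag variety of $GL_3$,
whose defining relation is \eqref{plucker}. Therefore
\[
A=\bigoplus_{\gamma\in\Gamma}\ \bigoplus_{p,i,j\geqslant0}
q^pf_\gamma W_{i,j},
\]
where $W_{i,j}$ is the irreducible $GL_3$-module of highest weight $(i+j,j,0)$.
All elements of $W_{i,j}$ have $T$-weight $i\lambda+j\psi$.

Restrict $W_{i,j}$ to the subgroup $GL_2$ acting on the columns $x,y$. It is
the sum of the irreducible modules with highest weights $(k_1,k_2)$ satisfying
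$i+j\geqslant k_1\geqslant j\geqslant k_2\geqslant0$, each taken once. Such a
summand has degree $n_3=i+2j-k_1-k_2$ in the column $z$. It has one basis vector
of degrees $(n_1,n_2)$ in the columns $x,y$ whenever $n_1+n_2=k_1+k_2$ and
$|n_1-n_2|\leqslant k_1-k_2$.

Multiplying this vector by $q^pf_\gamma$ gives an element with
\[
a=n_1+n_3+p+d(\gamma),\qquad b=n_2+n_3+p+d(\gamma).
\]
Equivalently,
\[
a-b=n_1-n_2,\qquad a+b+k_1+k_2=2\bigl(i+2j+d(\gamma)+p\bigr).
\]
For given $a,b,\nu,k_1,k_2$, these equations determine $n_1,n_2,p$. The solution
is admissible exactly when \eqref{polygon} holds.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{supp}
Let $i,j\geqslant0$, $\gamma\in\Gamma$ and $d=d(\gamma)$. The module
$V_{i\lambda+j\psi+\gamma}$ occurs in $V_{a\lambda}\otimes V_{b\lambda}$ if and
only if
\[
|a-b|\leqslant i+j,\qquad i+2j+2d\leqslant a+b,\qquad j+d\leqslant\min(a,b).
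\]
\end{corollary}

\begin{proof}
Put $D=|a-b|$ and $E=2(i+2j+d)-a-b$. Both have the parity of $a+b$. The three
conditions read $D\leqslant i+j$, $E\leqslant i+2j$ and $D+E\leqslant2(i+j)$,
and they follow from \eqref{polygon}.

Conversely, suppose that they hold. If $j=0$, take $(k_1,k_2)=(\max(D,E),0)$.
If $j\geqslant1$, take $k_1=i+j$. Then $k_2$ must lie in the nonempty interval
\[
[0,j]\cap[E-i-j,\ i+j-D]
\]
and have a prescribed parity. Both ends of the second interval have that
parity. The intersection either contains one of these ends or equals $[0,j]$,
so a suitable $k_2$ exists.
\end{proof}

\begin{corollary}
Let $G$ be of type $E_6$, $E_7$ or $E_8$, let $\nu$ be a dominant weight, and
let $N\geqslant1$. If $V_{N\nu}$ occurs in
$V_{Na\lambda}\otimes V_{Nb\lambda}$, then $V_\nu$ occurs in
$V_{a\lambda}\otimes V_{b\lambda}$.
\end{corollary}

\begin{proof}
The weights $\lambda,\psi,\up,\chi$ are sums over disjoint sets of fundamental
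weights. Since $N\nu$ is a nonnegative integral combination of them, so is
$\nu$. The inequalities of Corollary \ref{supp} are homogeneous.
\end{proof}

\begin{corollary}
Suppose that the partition $(a_1,\dots,a_s)$ dominates the partition
$(b_1,\dots,b_s)$ of the same number. Then there is an embedding of $G$-modules
\[
V_{a_1\lambda}\otimes\dots\otimes V_{a_s\lambda}\hookrightarrow
V_{b_1\lambda}\otimes\dots\otimes V_{b_s\lambda}.
\]
\end{corollary}

\begin{proof}
For fixed $a+b$, the set \eqref{polygon} can only grow when $|a-b|$ decreases.
The dominance order is generated by such changes of two parts.
\end{proof}

\begin{corollary}\label{sym}
Let $\lambda$ be the highest root and $a=b$. The multiplicity of $V_\nu$ in
$S^2V_{a\lambda}$ is the number of solutions of \eqref{polygon} with $i+k_2$
even. The remaining solutions give its multiplicity in $\Lambda^2V_{a\lambda}$.
\end{corollary}

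\begin{proof}
Interchanging $x$ and $y$ changes the sign of $z$ and fixes $q$. It also fixes
the elements $f_\gamma$ constructed in Section \ref{gen}. Indeed, the
determinant $f_\chi$ changes sign twice, and $f_\up,f_{\up'}$ lie in $S^2V$
because $\Lambda^2V=V_\lambda\oplus V_\psi$. On the vector with $n_1=n_2$ in the
$GL_2$-module $(k_1,k_2)$, the transposition acts by $(-1)^{k_2}$. The sign of
$z$ contributes $(-1)^{n_3}=(-1)^i$.
\end{proof}

\subsection{An example}

\begin{example}
Let $G=E_8$ and $a=b=2$. Denoting modules by their dimensions, we get
\begin{align*}
S^2(27000)={}&1+3875+2\cdot27000+2450240+4096000+4881384\\
&+70680000+79143000+203205000,\\
\Lambda^2(27000)={}&248+30380+779247+1763125+4096000\\
&+76271625+281545875 .
\end{align*}
The two sums equal $364513500$ and $364486500$, as they should. Written in
terms of $\lambda,\psi,\up,\chi$, the same decompositions hold for the highest
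roots of $F_4$, $E_6$ and $E_7$.
\end{example}

\section{Some lemmas about highest weight vectors}\label{gen}

Since $\lambda$ is fundamental, the ring $\CC[O\times O]$ is factorial
\cite{VP}. Let $P=LN\supseteq B$ be the stabilizer of the line $\CC v_1$, with
Levi subgroup $L\supseteq T$ and unipotent radical $N$. Write $L'$ for the
derived group of $L$, $\nn$ for the Lie algebra of $N$, and $U_L=U\cap L$. For
an extremal weight $\mu$ of $V$, let $v_\mu$ denote a nonzero vector of that
weight.

\begin{lemma}\label{nonzero}
The seven generators of $R$ are nonzero. The functions $\Delta_{xz}\Delta_{yz}$
and $q\Delta_{xy}^2$ are linearly independent.
\end{lemma}

\begin{proof}
The cone $O$ spans $V$, and $q,x_1,y_1,z_1,\Delta_{xy}$ are nonzero linear or
bilinear forms. Hence they are nonzero on $O\times O$. Interchanging $x$ and
$y$ exchanges $\Delta_{xz}$ and $\pm\Delta_{yz}$. If one of these vanished, both
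would, and \eqref{plucker} would give $z_1\Delta_{xy}=0$.

The bilinear form $q$ has rank greater than $1$, so it is an irreducible, hence
prime, element of $\CC[O\times O]$. It does not divide $\Delta_{xz}$, since the
quotient would be a highest weight vector of weight $\psi$ in $V$. For the same
reason it does not divide $\Delta_{yz}$.
\end{proof}

\begin{lemma}\label{extra}
For each of the weights $\up,\up',\chi$ used in the definition of $\Gamma$,
there is a nonzero element $f_\up,f_{\up'},f_\chi\in A$ of degree $(1,1;\up)$,
$(1,1;\up')$, $(2,2;\chi)$ respectively.
\end{lemma}

\begin{proof}
The modules $V_\up$ and $V_{\up'}$ occur in the standard decomposition of
$V\otimes V$; see the tables in \cite{OV}.

Whenever $\chi$ is defined, $\chi=3\lambda-2\alpha-\alpha'$ for a simple root
$\alpha'$ adjacent to $\alpha$ and of the same length. Put
$v_3=v_{\lambda-\alpha-\alpha'}$ and $x_3=(v_3,x)$. The span of $v_1,v_2,v_3$
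is $B$-stable. Hence
\[
f_\chi=\det\begin{pmatrix}x_1&y_1&z_1\\x_2&y_2&z_2\\x_3&y_3&z_3\end{pmatrix}
\]
lies in $A$ and has degree $(2,2;\chi)$.

It remains to show that $f_\chi\neq0$. The $(-1)$-eigenspace of $\lambda^\vee$
in $V$ is an irreducible $L$-module with highest weight $-\alpha$ and lowest
weight $\alpha-\lambda$. Moreover, $v_{-\alpha}*v_{\alpha-\lambda}$ is a
nonzero multiple of $v_{-\lambda}$. For the Lie bracket this is clear. For
$Sp_n$ it is the Jordan product of $e_{-2}\wedge e_3$ and $e_{-1}\wedge e_{-3}$,
where $e_{\pm r}\in\CC^n$ has weight $\pm\e_r$. For $(F_4,\om_4)$ it holds
because the triality form of $Spin_8$ is nonzero on weight vectors whose weights
sum to zero.

The maximal unipotent subgroup of $L$ opposite to $U_L$ fixes
$v_{\alpha-\lambda}$ and $v_{-\lambda}$. By irreducibility it contains an
element $g$ with $(v_3,gv_{-\alpha})\neq0$. At the point
$(x,y)=(gv_{-\alpha},v_{\alpha-\lambda})$ we have $z_2=z_3=y_3=0$ and
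$z_1y_2x_3\neq0$. So $f_\chi$ does not vanish there.
\end{proof}

For $\gamma=k\up+k'\up'+l\chi\in\Gamma$ put
$f_\gamma=f_\up^kf_{\up'}^{k'}f_\chi^l$. Let $\widehat R$ be the abstract
algebra with seven generators, named and graded as before, and the single
relation \eqref{plucker}. Let $M$ be the free $\widehat R$-module on symbols
$\hat f_\gamma$, $\gamma\in\Gamma$. We have a homogeneous $\widehat R$-linear map
\[
\pi\colon M\to A,\qquad \hat f_\gamma\mapsto f_\gamma .
\]
Theorem \ref{alg} says that $\pi$ is bijective.

\begin{lemma}\label{div}
Let $h\in M$ be homogeneous. If $\pi(h)\in x_1A$, then $h\in x_1M$. The same
holds for $y_1$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $x_1$. It is a prime element of
$\CC[O\times O]$, and hence of $A$.

A nonzero homogeneous element of $A$ whose weight $\nu$ is orthogonal to
$\alpha$ is not divisible by $x_1$. Indeed, the quotient would be a highest
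weight vector of the nondominant weight $\nu-\lambda$. The tables show that
$\psi$ and all $\gamma\in\Gamma$ are orthogonal to $\alpha$.

The weights $\gamma$ are incongruent modulo $\ZZ\lambda+\ZZ\psi$. So
$h=r\hat f_\gamma$ for a single $\gamma$, with $r\in\widehat R$ homogeneous of
some weight $i\lambda+j\psi$. Since $x_1$ does not divide $f_\gamma$, it divides
$\pi(r)$. Suppose that $r\notin x_1\widehat R$. The ring
\[
\widehat R/(x_1)=\CC[q,y_1,z_1,\Delta_{xy},\Delta_{xz},\Delta_{yz}]
/(z_1\Delta_{xy}-y_1\Delta_{xz})
\]
is a domain, and the image of $r$ in it has degree $i$ in $y_1,z_1$.
Eliminating $z_1$, we find a nonzero homogeneous polynomial $r'$ in
$q,\Delta_{xy},\Delta_{xz},\Delta_{yz}$ such that
\begin{equation}\label{elim}
\Delta_{xy}^i\,r\equiv y_1^i\,r'\pmod{x_1}.
\end{equation}

The integral relations among the degrees of these four variables are the
multiples of $(1,2,-1,-1)$. Therefore $r'$ is a monomial times a binary form in
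$q\Delta_{xy}^2$ and $\Delta_{xz}\Delta_{yz}$. Splitting this form into linear
factors and using Lemma \ref{nonzero}, we get $\pi(r')\neq0$. The weight of
$\pi(r')$ is a multiple of $\psi$, so $x_1$ does not divide it. Nor does $x_1$
divide $y_1$. This contradicts \eqref{elim}.
\end{proof}

The next lemma is the form of the local structure theorem used in
\cite{Lit,Pan}.

\begin{lemma}\label{loc}
The part of $A[x_1^{-1},y_1^{-1}]$ with $a=b=0$ is isomorphic to
$S(\nn^*)^{U_L}$ as a $T$-module.
\end{lemma}

\begin{proof}
This part consists of the $U$-invariant functions on the square of the open
cell $\{x_1\neq0\}$ of the projectivization of $O$. The cell is the $N$-orbit of
the line $\CC v_{-\lambda}$. It is identified with $N$, on which $N$ acts by
left translations and $L$ by conjugation. The map $(g,g')\mapsto g^{-1}g'$
identifies $\CC[N\times N]^N$ with $\CC[N]$, compatibly with $L$. It remains to
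apply the exponential map and take $U_L$-invariants.
\end{proof}

A weight $\mu$ of $T$ is determined by its restriction $\bar\mu$ to $T\cap L'$
and by its \emph{level} $-\langle\mu,\lambda^\vee\rangle$. We record it as
$t^{\text{level}}e^{\bar\mu}$. The algebra $S(\nn^*)$ is finite-dimensional in
each level.

\begin{lemma}\label{red}
Theorem \ref{alg} follows from the identity
\begin{equation}\label{char}
\operatorname{ch}S(\nn^*)^{U_L}=
\frac{\sum_{\gamma\in\Gamma}t^{2d(\gamma)}e^{\bar\gamma}}
{(1-te^{\bar\psi})(1-t^2)(1-t^3e^{\bar\psi})(1-t^4)} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{div}, a homogeneous element of $\ker\pi$ is divisible by every
power of $x_1$. Hence $\pi$ is injective.

Invert $x_1$ and $y_1$. Relation \eqref{plucker} then eliminates $\Delta_{yz}$.
Thus the part of $M[x_1^{-1},y_1^{-1}]$ with $a=b=0$ is a free module over a
polynomial ring in $\Delta_{xy},z_1,\Delta_{xz},q$, with basis $\hat f_\gamma$.
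Here an element of degree $(a,b;\nu)$ is understood to be divided by
$x_1^ay_1^b$, so that it has weight $\nu-(a+b)\lambda$.

The pairings of $\psi,\up,\up',\chi$ with $\lambda^\vee$ are $3,2,2,4$.
Consequently the four variables have levels $1,2,3,4$, and $\hat f_\gamma$ has
level $2d(\gamma)$. The character of this free module is therefore the
right-hand side of \eqref{char}. By Lemma \ref{loc} and \eqref{char}, the map
$\pi$ becomes bijective after inverting $x_1$ and $y_1$.

So for every homogeneous $f\in A$ there is $s$ with $(x_1y_1)^sf\in\pi(M)$.
Repeated use of Lemma \ref{div} gives $f\in\pi(M)$. The last assertion of
Theorem \ref{alg} follows from the form of $\Gamma$ in Table \ref{ex}.
\end{proof}

\section{Case of orthogonal and symplectic groups}\label{clas}

Put $m=n-4$. Up to isogeny, $L'=SL_2\times H$, where $H=SO_m$ or $H=Sp_m$. The
level $1$ part of $\nn^*$ is $\CC^2\otimes\CC^m$. The level $2$ part is
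$\Lambda^2\CC^2$ in the orthogonal case and $S^2\CC^2$ in the symplectic case.

We use the classical separation of variables \cite{How}. The algebra
$S(\CC^2\otimes\CC^m)$ is the tensor product of the space $\mathcal H$ of
harmonics and the algebra of invariants of $O_m$ or $Sp_m$. This applies for
$m\geqslant3$ and $m\geqslant2$ respectively, since the null cone is then a
complete intersection. The invariants form $S(S^2\CC^2)$ for $O_m$ and
$S(\Lambda^2\CC^2)$ for $Sp_m$. So in both cases
\begin{equation}\label{sep}
S(\nn^*)\simeq S(\Lambda^2\CC^2)\otimes S(S^2\CC^2)\otimes\mathcal H .
\end{equation}

The harmonics decompose as
\[
\mathcal H=\bigoplus_{r,k\geqslant0}S^r\CC^2\otimes E_{(r+k,k)} .
\]
The summand with index $(r,k)$ has level $r+2k$, and $E_{(r+k,k)}$ is the
$H$-module of highest weight $(r+k)\e_3+k\e_4$. There are three modifications in
small rank:
\begin{itemize}
\item for $SO_4$ and $k>0$, both highest weights $(r+k)\e_3\pm k\e_4$ occur;
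\item for $SO_3$ we have $k\leqslant1$, and the highest weight is $(r+k)\e_3$;
\item for $Sp_2$ we have $k=0$.
\end{itemize}
Thus the index $k$ contributes $t^{2k}e^{k\bar\up}$ to the character, with
exactly the range given in Table \ref{cl}.

The first factor of \eqref{sep} contributes $(1-t^2)^{-1}$. The second is the
tensor product of the polynomial ring in the discriminant and
$\bigoplus_{h\geqslant0}S^{2h}\CC^2$. The discriminant contributes
$(1-t^4)^{-1}$, and $S^{2h}\CC^2$ has level $2h$.

By the Clebsch--Gordan rule, the remaining highest weight vectors are indexed
by the triples $(r,h,c)$ with $0\leqslant c\leqslant\min(r,2h)$. Such a vector
has level $r+2h$, $SL_2$-weight $r+2h-2c$ and $H$-weight $r\e_3$. Every triple
has a unique expression
\[
(r,h,c)=p(1,0,0)+p'(1,1,1)+k'(0,1,0)+l(2,1,2),\qquad k'l=0,
\]
in nonnegative integers. Namely, $p=r-c$, $k'-l=h-c$ and $p'=\min(c,2h-c)$.
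The four triples on the right contribute $te^{\bar\psi}$, $t^3e^{\bar\psi}$,
$t^2e^{\bar\up'}$ and $t^4e^{\bar\chi}$. This proves \eqref{char}.

\section{Case of exceptional groups}\label{exc}

If $\lambda$ is the highest root, then $\nn$ is a Heisenberg algebra. We have
$\nn^*=F\oplus\CC$, where $F$ is an irreducible $L'$-module of level $1$ and the
trivial summand has level $2$. That summand gives the factor $(1-t^2)^{-1}$ in
\eqref{char}.

\subsection{Highest roots of $\mathbf{F_4}$, $\mathbf{E_6}$, $\mathbf{E_7}$,
$\mathbf{E_8}$}

The pair $(L',F)$ is, respectively,
\[
(Sp_6,V_{\om_3}),\qquad(SL_6,V_{\om_3}),\qquad
(Spin_{12},V_{\om_6}),\qquad(E_7,V_{\om_7}).
\]
Write $\Lambda^2F=\CC\oplus F_2$. By Brion \cite{Bri}, the algebra $S(F)^{U_L}$
is polynomial on five generators. They have degrees $1,2,3,4,4$ and generate
the modules $F$, $\mathfrak l'$, $F$, $\CC$, $F_2$ in this order. A uniform
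statement is given in \cite{LM}.

The highest weight of $F$ is $-\bar\alpha=\bar\psi$. That of $F_2$ is
$-2\bar\alpha-\bar\alpha'=\bar\chi$. By Table \ref{ex}, that of $\mathfrak l'$
is $\bar\up$. This gives \eqref{char}.

\subsection{Highest short root of $\mathbf{F_4}$}

Here $L'=Spin_7$. The spin module $V_{\om_3}$ forms level $1$ of $\nn^*$, and
the vector module $V_{\om_1}$ forms level $2$. Each has one quadratic invariant,
and these give the factors $(1-t^2)^{-1}$ and $(1-t^4)^{-1}$. The harmonics form
\[
\bigoplus_{p,r\geqslant0}V_{p\om_3}\otimes V_{r\om_1},
\]
where the summand with index $(p,r)$ has level $p+2r$.

This is the coordinate ring of a spherical double cone. By \cite{Lit}, its
highest weight vectors form a polynomial ring on generators of degrees
\[
(1,0;\om_3),\qquad(0,1;\om_1),\qquad(1,1;\om_3),\qquad(2,1;\om_2).
\]
They contribute $te^{\bar\psi}$, $t^2e^{\bar\up}$, $t^3e^{\bar\psi}$ and
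$t^4e^{\bar\chi}$, as required.

\subsection{Group $\mathbf{G_2}$}

For both roots $L'=SL_2$.

Let $\lambda=\om_2$. Then $F$ is the space of binary cubics. Its covariants are
generated by the form itself, its Hessian, its cubic covariant and its
discriminant, of degrees $1,2,3,4$. The only relation expresses the cube of the
Hessian through the other three. So the covariants form a free module over the
polynomial ring in those three, with a basis consisting of the powers $0,1,2$ of
the Hessian. This is \eqref{char} with $\Gamma=\{0,\up,2\up\}$.

Let $\lambda=\om_1$. Then $\nn^*=\CC^2\oplus\CC\oplus\CC^2$, in levels $1,2,3$.
The algebra $S(\nn^*)^{U_L}$ is polynomial on the three highest weight vectors
and the determinant pairing the two copies of $\CC^2$, which has level $4$.
This is \eqref{char} with $\Gamma=\{0\}$.

By Lemma \ref{red}, Theorem \ref{alg} is proved in all cases.

\end{document}
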